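\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\st}{\mathrm{st}}
\newcommand{\fst}{\forall^{\st}}
\newcommand{\est}{\exists^{\st}}
\newcommand{\Sh}{S_{\st}}
\newcommand{\epa}{\textup{\textsf{E-PA}}^{\omega}}
\newcommand{\epast}{\textup{\textsf{E-PA}}^{\omega}_{\st}}
\newcommand{\Tst}{\mathcal{T}_{\st}}
\newcommand{\IAst}{\mathsf{IA}^{\st}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\HAC}{\mathsf{HAC}_{\mathsf{int}}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\PF}{\textup{\textsf{PF-TP}}_{\forall}}
\newcommand{\sysS}{\mathsf{S}}
\newcommand{\sysP}{\mathsf{P}}

\begin{document}
\title{Parameter-free Transfer and recursive saturation}
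\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg and Sanders have shown that \emph{Transfer} for formulas without parameters can be added conservatively to nonstandard Peano arithmetic in all finite types. Their proof rests on the soundness of a functional interpretation. We give a short and self-contained proof of their theorem, including the existence of witnessing functionals. Instead of analysing derivations, we build a standardness predicate directly on a countable recursively saturated model.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Nelson's \emph{internal set theory} \cite{nelson77} develops Nonstandard Analysis from axioms about a predicate `$\st(x)$'. Van den Berg, Briseid, and Safarik \cite{BBS} adapted this approach to $\epa$, Peano arithmetic in all finite types. Their system $\sysP\equiv\epast+\I+\HAC$ includes \emph{Idealisation} and a weak choice principle, and is conservative over $\epa$. Adding full \emph{Transfer} destroys conservativity (see \cite{FG} and \cite[\S3.1]{BS}). However, one may add the scheme
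\begin{equation}\tag{$\PF$}
\fst u\,\eta(u)\to\forall u\,\eta(u),
\end{equation}
where $\eta$ is internal and has no free variables outside the tuple $u$. The precise statement, which is the main theorem of \cite[\S3.2]{BS}, involves the translation $\Phi\mapsto\Phi^{\Sh}$ recalled in Definition \ref{translation}.

\begin{thm}[van den Berg and Sanders]\label{main}
Let $\Delta$ be a set of internal axioms, and let $\Phi(a)$ be a formula with $\Phi(a)^{\Sh}\equiv\fst x\,\est y\,\varphi(x,y,a)$. If $\sysP+\PF+\Delta$ proves $\Phi(a)$, then
\begin{equation}\label{goal}
\epa+\Delta\vdash\exists t\,\forall a\,\forall x\,\exists y\in t[x]\ \varphi(x,y,a).
\end{equation}
\end{thm}

The proof in \cite{BS} is an induction on derivations, in which every axiom other than $\PF$ is handled by the soundness theorem \cite[Theorem 7.7]{BBS}. Most of the work lies in that theorem. It is obtained in \cite[\S\S5--7]{BBS} by verifying a functional interpretation for an intuitionistic system, axiom by axiom, and composing it with a negative translation. Later variants of these interpretations, such as \cite{FG,OX}, also proceed by induction on derivations.

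\medskip

In this paper, we prove Theorem \ref{main} with no soundness theorem, intuitionistic system, or negative translation. In Section \ref{single}, we reduce $\I$, $\HAC$, and external induction to one axiom scheme. In Section \ref{build}, we satisfy this scheme one instance at a time: either we can refute the premise by declaring one more tuple standard, or compactness yields a term witnessing the conclusion. In Section \ref{transfer}, we obtain $\PF$ by choosing the first standard tuple suitably. Beyond the basic coding of finite sequences, we use only textbook model theory. In particular, the existence of the terms in \cite[Theorem 7.7]{BBS} is a consequence of our proof, not an input to it.

\medskip

Several ingredients have precedents. The closest in method is Avigad's construction of \emph{Herbrand saturated} models \cite{avigad}, which builds on work of Visser and Zambella \cite{zambella} and uses the same kind of dichotomy for universal theories. Deriving choice from recursive saturation is an idea of Barwise and Schlipf \cite{BaS75}, and Definition \ref{relative} imitates Gordon's relative standardness \cite{gordon}. Lemma \ref{normal} is known (see \cite{BBS,BBS2}) and goes back to Nelson's reduction algorithm \cite{nelson77}. Lemma \ref{induction} uses the recursion familiar from the Dialectica interpretation of induction, and the use of the Drinker's Principle is taken from \cite{BS}. Semantic conservation proofs exist for other nonstandard theories, e.g.\ in \cite{nelson77,HK}, but we know of none for Theorem \ref{main}.

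\section{Preliminaries}
\subsection{Nonstandard Peano arithmetic}
In this section, we fix the systems of \cite{BBS}, in the formulation used in \cite{BS}.

\medskip

We take $\epa$ as in \cite[\S3.3]{kohlenbach}. Its terms are those of G\"odel's $T$, and equality at higher types is defined pointwise. The nonstandard language has in addition a predicate $\st$ at each type, and quantifiers $\fst$ and $\est$. Formulas without these symbols are \emph{internal} and are denoted by lower-case Greek letters ($\lambda$ is reserved for abstraction). Formulas may contain parameters unless stated otherwise, and axioms are identified with their universal closures.

\begin{nota}[Tuples and finite sequences]\label{seq}
Letters stand for tuples, possibly empty, except that $i,k,m,n$ stand for single numbers. As in \cite{BS}, every object $X$ codes a finite sequence of objects of its own type, and $x\in X$ means $\exists i<|X|\,(x=(X)_i)$. There are closed terms for length, for projection, and for
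\[
\{x\},\qquad \{0,\dots,n\},\qquad X\cup X',\qquad \textstyle\bigcup_{x\in X}f(x),
\]
and these provably have the expected members. On tuples, membership and these operations are read componentwise.

We put $Y[x]:=\bigcup_{f\in Y}f(x)$ and $\Lambda x.s:=\{\lambda x.s\}$, so that $(\Lambda x.s)[x]$ has the same members as $s$. For a tuple $x$ both operations are iterated. In particular, $Y[x]$ is $Y$ and $\Lambda x.s$ is $s$ when $x$ is empty.
\end{nota}

\begin{defi}[The systems]
The system $\sysS$ consists of $\epa$ (with induction for internal formulas only), axioms defining $\fst$ and $\est$ as the quantifiers relativised to $\st$, and the following axioms $\Tst$:
\begin{enumerate}
\item $\st(x)\wedge x=y\to\st(y)$;
\item $\st(r)$, for every closed term $r$;
\item $\st(f)\wedge\st(x)\to\st(f(x))$;
\item $\st(n)\wedge m\leq n\to\st(m)$.
\end{enumerate}
The system $\epast$ is $\sysS$ plus external induction, for arbitrary formulas $\Phi$:
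\begin{equation}\tag{$\IAst$}
\Phi(0)\wedge\fst n\,(\Phi(n)\to\Phi(n+1))\to\fst n\,\Phi(n).
\end{equation}
The system $\sysP$ is $\epast$ plus the following two schemes:
\begin{gather}
\fst Y\,\exists z\,\forall y\in Y\,\varphi(z,y)\to\exists z\,\fst y\,\varphi(z,y),\tag{$\I$}\\
\fst x\,\est y\,\varphi(x,y)\to\est Y\,\fst x\,\exists y\in Y[x]\,\varphi(x,y).\tag{$\HAC$}
\end{gather}
\end{defi}

We shall freely use the following fact of $\sysS$: \emph{if $r$ is a closed term and $u$ is standard, then $r(u)$ and all its members are standard.} Indeed, $r(u)$ and $|r(u)|$ are standard by (2) and (3). Hence so is every $i<|r(u)|$ by (4), and so is everything equal to $(r(u))_i$ by (1)--(3).

\begin{defi}[The translation of \cite{BBS,BS}]\label{translation}
Internal atomic formulas are left unchanged, and $\st(z)^{\Sh}:\equiv\est y\,(z=y)$. Suppose that $\Phi^{\Sh}\equiv\fst x\,\est y\,\varphi$ and $\Psi^{\Sh}\equiv\fst u\,\est v\,\psi$, and write $\theta$ for $\exists y\in Y[x]\,\varphi$. Then
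\begin{align*}
(\neg\Phi)^{\Sh}&:\equiv\fst Y\,\est x\,\forall y\in Y[x]\,\neg\varphi,\\
(\Phi\circ\Psi)^{\Sh}&:\equiv\fst x,u\,\est y,v\,(\varphi\circ\psi)\qquad\text{for }\circ\in\{\vee,\wedge\},\\
(\forall z\,\Phi)^{\Sh}&:\equiv\fst x\,\est y'\,\forall z\,\exists y\in y'\,\varphi,\\
(\fst z\,\Phi)^{\Sh}&:\equiv\fst x,z\,\est y\,\varphi,\\
(\exists z\,\Phi)^{\Sh}&:\equiv\fst X\,\est Y\,\exists z\,\forall x\in X[Y]\,\theta,\\
(\est z\,\Phi)^{\Sh}&:\equiv\fst X\,\est Y,z\,\forall x\in X[z,Y]\,\theta.
\end{align*}
The implication $\Phi\to\Psi$ is treated as $\neg\Phi\vee\Psi$.
\end{defi}

\subsection{Recursive saturation}\label{recsat}
Our models are many-sorted first-order structures, with one sort for each type. Such a structure $M$ is \emph{recursively saturated} if every recursive set of formulas, with finitely many free variables and finitely many parameters from $M$, is satisfiable in $M$ as soon as its finite subsets are.

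\medskip

Every consistent theory in a recursive language has a countable recursively saturated model \cite{BaS76}. To see this, note that there are only countably many such sets over a countable model. By compactness, a countable elementary extension satisfies all the finitely satisfiable ones. Repeat this $\omega$ times and take the union.

\section{The conservation theorem}
In this section, we prove Theorem \ref{main} and derive its corollaries.

\subsection{A single external axiom}\label{single}
First of all, we merge \emph{Idealisation} and choice into one scheme, for internal $\varphi$:
\begin{equation}\tag{$\IC$}
\fst x\,\forall z\,\est y\,\varphi(x,z,y)\to\est Y\,\fst x\,\forall z\,\exists y\in Y[x]\,\varphi(x,z,y).
\end{equation}
For empty $z$ this is $\HAC$, and for empty $x$ it is the contrapositive of $\I$. The converse of $\IC$ holds in $\sysS$, so we may use $\IC$ as an equivalence.

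\begin{lem}\label{normal}
The system $\sysS+\IC$ proves $\Phi\leftrightarrow\Phi^{\Sh}$ for every formula $\Phi$.
\end{lem}
\begin{proof}
We use induction on $\Phi$, with the notation of Definition \ref{translation}. The atomic cases are immediate, and those of $\vee$, $\wedge$, and $\fst$ are prenex operations. For $\forall z$, exchange $\forall z$ with $\fst x$ and apply $\IC$ to $\forall z\,\est y\,\varphi$.

For the remaining cases, note that $\Phi\leftrightarrow\est Y\,\fst x\,\theta$ by the induction hypothesis and $\IC$. Negating both sides settles the case of $\neg$. Negating both sides of $\IC$ gives
\[
\est w\,\exists z\,\fst x\,\theta\ \leftrightarrow\ \fst X\,\est w\,\exists z\,\forall x\in X[w]\,\theta.
\]
With $w=Y$ this is the case of $\exists z$. With $w=(z,Y)$ and no unrelativised quantifier, it is the case of $\est z$.
\end{proof}

\begin{lem}\label{induction}
The system $\sysS+\IC$ proves $\IAst$, and hence includes $\sysP$.
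\end{lem}
\begin{proof}
By Lemma \ref{normal}, we may assume that $\Phi(n)$ is $\fst x\,\est y\,\varphi(n,x,y)$. By $\IC$, this is equivalent to $\est Y\,\fst x\,\theta(n,x,Y)$, where $\theta(n,x,Y):\equiv\exists y\in Y[x]\,\varphi(n,x,y)$. Assume the premise of $\IAst$. The base case gives a standard $Y_0$ with $\fst x\,\theta(0,x,Y_0)$, and the induction step gives
\[
\fst n,Y,x\ \est x',y\ \big(\theta(n,x',Y)\to\varphi(n+1,x,y)\big).
\]
By $\IC$, there are standard $G$ and $F$ such that, for all standard $n,Y,x$,
\begin{equation}\label{step}
\big(\forall x'\in G[n,Y,x]\ \theta(n,x',Y)\big)\to\exists y\in F[n,Y,x]\ \varphi(n+1,x,y).
\end{equation}
Fix standard $m$ and $x_0$. Using the recursors, first upwards and then downwards, define for $n<m$
\[
Y_{n+1}:=\Lambda x.F[n,Y_n,x],\qquad X_m:=\{x_0\},\qquad X_n:=\textstyle\bigcup_{x\in X_{n+1}}G[n,Y_n,x].
\]
These are closed terms applied to $n,m,x_0,Y_0,F,G$. So for $n\leq m$, the objects $n$ and $Y_n$ and all members of $X_n$ are standard. The \emph{internal} formula $\forall x\in X_n\,\theta(n,x,Y_n)$ therefore holds for $n=0$, and passes from $n<m$ to $n+1$ by \eqref{step}. By internal induction it holds for $n=m$. Thus $\varphi(m,x_0,y)$ holds for some $y\in Y_m[x_0]$, and this $y$ is standard. Since $m$ and $x_0$ were arbitrary, we obtain $\fst m\,\Phi(m)$.
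\end{proof}

\subsection{Building the standardness predicate}\label{build}
Secondly, we construct models of $\sysS+\IC$. Throughout this section, $M$ is a countable recursively saturated model of $\epa$. Formulas are evaluated in $M$ and may have parameters from $M$, while closed terms have none.

\begin{defi}\label{relative}
Let $b$ be a tuple from $M$. We call $y$ \emph{$b$-standard} if $y\in s(b)$ for some closed terms $s$.
\end{defi}

Clearly $b$ is $b$-standard, and every $b$-standard object is $(b,x)$-standard for all $x$.

\begin{lem}\label{basic}
The $b$-standard objects satisfy $\Tst$.
\end{lem}
\begin{proof}
Axiom (1) holds as membership respects equality. If $u\in s(b)$ and $r$ is a closed term, then every member of $r(u)$ belongs to $\bigcup_{v\in s(b)}r(v)$ and is thus $b$-standard. Axioms (2), (3), and (4) follow by taking for $r$ the singleton of a closed term, $\lambda f,x.\{f(x)\}$, and $\lambda n.\{0,\dots,n\}$ respectively.
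\end{proof}

\begin{lem}\label{uniform}
Let $\chi$ be internal, and suppose that for all $x,z$ there is a $(b,x)$-standard $y$ with $\chi(x,z,y)$. Then $\forall x,z\,\exists y\in s(b,x)\,\chi(x,z,y)$ for some closed terms $s$.
\end{lem}
\begin{proof}
The formulas $\forall y\in s(b,x)\,\neg\chi(x,z,y)$, with $s$ ranging over the closed terms of the appropriate types, form a recursive set which no $x,z$ satisfies. By recursive saturation, a finite subset is unsatisfiable. Let $s$ be the pointwise union of the terms indexing that subset.
\end{proof}

The following theorem is the heart of the proof.

\begin{thm}\label{model}
Suppose that the internal formula $\psi(w)$ holds for all $b$-standard $w$. Then $M$ expands to a model of $\sysS+\IC$ in which $\st(b)$ and $\fst w\,\psi(w)$ hold.
\end{thm}
\begin{proof}
Let $\varphi_n(x,z,y)$, for $n\in\mathbb{N}$, list the internal formulas with parameters from $M$, with every division of their free variables into three tuples. Starting from $b_0:=b$ and $\psi_0:\equiv\psi$, we define tuples $b_n$ and internal formulas $\psi_n$ such that $\psi_n(w)$ holds for all $b_n$-standard $w$. At stage $n$, rename variables so that $w$ and $y$ are disjoint, and distinguish two cases.

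\medskip

\noindent\emph{Case 1.} There are $x_n,z_n$ in $M$ such that $\psi_n(w)\wedge\neg\varphi_n(x_n,z_n,y)$ holds for all $(b_n,x_n)$-standard $w,y$. Let $\psi_{n+1}(w,y)$ be this formula, and put $b_{n+1}:=(b_n,x_n)$.

\medskip

\noindent\emph{Case 2.} There are no such $x_n,z_n$. Put $\psi_{n+1}:\equiv\psi_n$ and $b_{n+1}:=b_n$.

\medskip

Declare an object \emph{standard} if it is $b_n$-standard for some $n$. This is an increasing union, so $\Tst$ holds by Lemma \ref{basic}, and every $b_n$ is standard. Moreover,
\begin{equation}\label{promise}
\fst w\,\psi_n(w)\quad\text{for every }n.
\end{equation}
Indeed, a standard $w$ is $b_m$-standard for some $m\geq n$, and $\psi_n$ is a conjunct of $\psi_m$, whose other variables may be given the values of closed terms.

\medskip

It remains to check $\IC$ for $\varphi_n$. In Case 1, $x_n$ is standard and $\fst y\,\neg\varphi_n(x_n,z_n,y)$ holds by \eqref{promise} for $n+1$. So the premise of $\IC$ is false.

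In Case 2, for all $x,z$ there are $(b_n,x)$-standard $w,y$ with $\psi_n(w)\to\varphi_n(x,z,y)$. Lemma \ref{uniform} provides closed terms $r,s$ such that
\[
\forall x,z\ \exists w\in r(b_n,x)\ \exists y\in s(b_n,x)\ \big(\psi_n(w)\to\varphi_n(x,z,y)\big).
\]
If $x$ is standard, then every $w\in r(b_n,x)$ is standard, and so satisfies $\psi_n$ by \eqref{promise}. Hence the standard $Y:=\Lambda x.s(b_n,x)$ witnesses the conclusion of $\IC$.
\end{proof}

\subsection{Parameter-free Transfer}\label{transfer}
Finally, we add $\PF$. Consider finitely many instances of this scheme, for formulas $\eta_1,\dots,\eta_k$. With new variables $c=c_1,\dots,c_k$, put
\[
\delta(c):\equiv\bigwedge_{i=1}^{k}\big(\eta_i(c_i)\to\forall u\,\eta_i(u)\big).
\]
Classical logic proves $\exists c\,\delta(c)$: let $c_i$ be a counterexample to $\eta_i$ if there is one. This is the Drinker's Principle. Furthermore, $\st(c)\wedge\delta(c)$ implies the $k$ given instances.

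\begin{thm}\label{terms}
Let $\Delta$ be a set of internal axioms. If $\fst x\,\est y\,\varphi(x,y,a)$ is provable from $\sysS+\IC+\Delta$ and these $k$ instances, then there are closed terms $s$ such that
\begin{equation}\label{explicit}
\epa+\Delta\vdash\delta(c)\to\forall a\,\forall x\,\exists y\in s(c,x)\ \varphi(x,y,a).
\end{equation}
\end{thm}
\begin{proof}
Suppose not, and regard $c,x,a$ as new constants. Then each sentence
\begin{equation}\label{bad}
\forall y\in s(c,x)\ \neg\varphi(x,y,a),\qquad s\text{ closed},
\end{equation}
is consistent with $\epa+\Delta+\delta(c)$. Any finitely many of these sentences follow from a single one, obtained by taking unions. So they hold together in a countable recursively saturated model $M$ of $\epa+\Delta+\delta(c)$.

By \eqref{bad}, the formula $\neg\varphi(x,y,a)$ holds for all $(c,x)$-standard $y$. Theorem \ref{model} expands $M$ to a model of $\sysS+\IC$ in which $c$ and $x$ are standard and $\fst y\,\neg\varphi(x,y,a)$ holds. This model also satisfies $\Delta$ and, because $\st(c)\wedge\delta(c)$, the $k$ instances of $\PF$. This contradicts the hypothesis.
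\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{normal} and \ref{induction}, the formula $\Phi(a)^{\Sh}$ is provable from $\sysS+\IC+\Delta$ and finitely many instances of $\PF$. Let $s$ be as in Theorem \ref{terms}. Reasoning in $\epa+\Delta$, choose $c$ with $\delta(c)$ and put $t:=\Lambda x.s(c,x)$. Then \eqref{explicit} yields \eqref{goal}.
\end{proof}

Taking $y$ empty in Theorem \ref{terms} gives the conservation result of \cite{BS}, and taking $k=0$ gives the term existence theorem of \cite{BBS}.

\begin{cor}
The system $\sysP+\PF$ is conservative over $\epa$. More generally, if it proves $\fst x\,\varphi(x,a)$ with $\varphi$ internal, then $\epa$ proves $\forall x\,\varphi(x,a)$.
\end{cor}

\begin{cor}\label{extraction}
If $\sysP+\Delta$ proves $\fst x\,\est y\,\varphi(x,y,a)$, with $\Delta$ and $\varphi$ internal, then $\epa+\Delta$ proves $\forall a\,\forall x\,\exists y\in s(x)\,\varphi(x,y,a)$ for some closed terms $s$.
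\end{cor}

We finish with two remarks on the scope of the argument.

\begin{rem}[Weak systems]
Apart from Lemma \ref{induction}, we have used nothing about $\epa$ except extensionality, $\lambda$-abstraction, and the operations of Notation \ref{seq}. The nonstandard versions of $\textsf{E-EFA}^{\omega}$ and $\textsf{E-PRA}^{\omega}$ in \cite[\S3.2]{BS} have these features and omit $\IAst$. The same proof therefore shows that adding $\I+\HAC+\PF$ to them gives conservative extensions of $\textsf{E-EFA}^{\omega}$ and $\textsf{E-PRA}^{\omega}$. Internal principles such as quantifier-free choice can be placed in $\Delta$.
\end{rem}

\begin{rem}[Effectivity]
Theorem \ref{main} asserts provability, and that is what our argument delivers. Given a derivation, the terms in Theorem \ref{terms} and Corollary \ref{extraction} can be found by searching through the proofs from $\epa$ and the finitely many members of $\Delta$ used. Unlike the functional interpretation, the argument does not provide an efficient transformation of proofs.
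\end{rem}

\end{document}
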